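\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Non-self-adjoint Jacobi matrices and Cholesky factorisation]
{The inverse spectral problem for non-self-adjoint Jacobi matrices via Cholesky factorisation}
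\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pushnitski and \v{S}tampach proved that bounded Jacobi matrices $J$ with complex
diagonal and positive off-diagonal entries are parametrised by pairs $(\nu,\psi)$,
consisting of a measure on $[0,\infty)$ and a phase function with $\abs{\psi}\leq1$.
We give a short self-contained proof of this theorem. The moments of $(\nu,\psi)$
form a positive definite matrix $G$. If $G=X^*X$ is its Cholesky factorisation and
$S$ is the shift, then $J=XS\ol{X}^{\,-1}$. Both uniqueness and surjectivity come
from this formula.
\end{abstract}

\maketitle

\section{Overview and Background}

\subsection{Overview}
Let $a_j$ and $b_j$, $j\in\bbN_0=\{0,1,2,\dots\}$, be two sequences such that
\begin{equation}
a_j>0,\qquad b_j\in\bbC,\qquad \sup_{j\geq0}\,(a_j+\abs{b_j})<\infty.
\label{eq.class}
\end{equation}
They define the \emph{Jacobi matrix}
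$$
J=\begin{pmatrix}
b_0&a_0&0&\cdots\\
a_0&b_1&a_1&\cdots\\
0&a_1&b_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
$$
a bounded operator on $\ell^2(\bbN_0)$. This matrix equals its transpose, but it is
self-adjoint only when all $b_j$ are real.

Pushnitski and \v{S}tampach \cite{PS1} discovered that such matrices are in
one-to-one correspondence with pairs $(\nu,\psi)$, where $\nu$ is a spectral measure
of $\abs{J}=\sqrt{J^*J}$ and $\psi$ is a function with values in the closed unit disk.
Our purpose is to give a simpler proof of their theorem. We write the inverse of the
spectral map as a product of three matrices, and verify this formula by means of one
matrix identity and one pointwise inequality. Once $(\nu,\psi)$ has been defined, the
only outside results we need are the Weierstrass approximation theorem and the
Cholesky factorisation of finite matrices.

Section~\ref{sec.main} contains the statements and a comparison with earlier proofs.
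The pair $(\nu,\psi)$ is constructed in Section~\ref{sec.direct}, and the main theorem
is proved in Sections~\ref{sec.matrices}--\ref{sec.surj}. The last two sections give
formulas for $a_j$, $b_j$ and an example.

\subsection{The self-adjoint case}\label{sec.sa}
Let $\delta_0,\delta_1,\dots$ be the standard basis of $\ell^2(\bbN_0)$ and let $S$ be
the shift, $S\delta_j=\delta_{j+1}$. Inner products are linear in the first argument.
For a matrix $M$, we write $M^T$ for the transpose, $\ol M$ for the entrywise complex
conjugate, and $M^*=\ol M^{\,T}$.

Suppose that all $b_j$ are real, and let $\mu$ be the spectral measure of $J$ at
$\delta_0$. It is classical \cite{Akh} that $J\mapsto\mu$ is a bijection onto the set of
probability measures on $\bbR$ with bounded infinite support. One way of computing
$J$ from $\mu$ is described by Golub and Welsch \cite[Section~4]{GW}. One factorises
the Hankel matrix of the moments of $\mu$ as $X^TX$, with $X$ upper triangular, and
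reads off $a_j$ and $b_j$ from $X$; in matrix form, $J=XSX^{-1}$. We will not use these
facts, but this recipe is the pattern for what follows.

\section{Main results}\label{sec.main}

\subsection{The spectral measure and the phase function}
Let us call a pair $(\nu,\psi)$ \emph{admissible} if $\nu$ is a probability measure on
$[0,\infty)$ whose support is bounded and infinite, and $\psi\in L^\infty(\nu)$
satisfies $\abs{\psi}\leq1$ $\nu$-a.e.\ and $\psi(0)=1$. The last condition is a
normalisation, which matters only if $\nu(\{0\})>0$.

\begin{theorem}[Direct spectral problem, \cite{PS1}]\label{thm.direct}
Let $J$ be a Jacobi matrix satisfying \eqref{eq.class}. There is exactly one
admissible pair $(\nu,\psi)$ such that for all $f\in C(\bbR)$,
\begin{align}
\jap{f(\abs{J})\delta_0,\delta_0}&=\int_0^\infty f(s)\,\dd\nu(s),
\label{eq.nu}\\
\jap{Jf(\abs{J})\delta_0,\delta_0}&=\int_0^\infty sf(s)\psi(s)\,\dd\nu(s).
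\label{eq.psi}
\end{align}
\end{theorem}

This pair is called the \emph{spectral data} of $J$ and is denoted by $\Lambda(J)$.
For completeness, we prove Theorem~\ref{thm.direct} in Section~\ref{sec.direct}.

\subsection{The main result}
The following statement is \cite[Theorem~2.3]{PS1}.

\begin{theorem}[Inverse spectral problem]\label{thm.main}
$\,$
\begin{enumerate}[\rm (i)]
\item
Uniqueness: Two Jacobi matrices that satisfy \eqref{eq.class} and have the same
spectral data are equal.
\item
Surjectivity: Every admissible pair is the spectral data of some Jacobi matrix
satisfying \eqref{eq.class}.
\end{enumerate}
\end{theorem}

We prove part (i) in Section~\ref{sec.uniq} and part (ii) in Section~\ref{sec.surj}.

\begin{remark}\label{rmk.arg}
As in \cite{PS1}, one may prescribe the arguments of the numbers $a_j\neq0$ instead of
requiring $a_j>0$. This version follows from Theorem~\ref{thm.main}; see
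Section~\ref{sec.arg}.
\end{remark}

\subsection{The reconstruction formula}
The \emph{moments} of an admissible pair are
$$
\omega_{2n}=\int_0^\infty s^{2n}\,\dd\nu(s),\qquad
\omega_{2n+1}=\int_0^\infty s^{2n+1}\psi(s)\,\dd\nu(s),\qquad n\geq0.
$$
Its \emph{moment matrix} $G=(G_{j,k})_{j,k\geq0}$ is the Hankel matrix of these numbers
with every second row conjugated:
\begin{equation}
G_{j,k}=\begin{cases}
\omega_{j+k},& j\text{ even},\\
\ol{\omega}_{j+k},& j\text{ odd},
\end{cases}
\qquad
G=\begin{pmatrix}
\omega_0&\omega_1&\omega_2&\cdots\\
\ol\omega_1&\omega_2&\ol\omega_3&\cdots\\
\omega_2&\omega_3&\omega_4&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\label{eq.G}
\end{equation}
Let $\calT$ be the set of infinite upper triangular matrices with positive diagonal
entries.

\begin{theorem}[Reconstruction of $J$]\label{thm.rec}
Let $J$ satisfy \eqref{eq.class} and let $G$ be the moment matrix of $\Lambda(J)$.
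Then $G=X^*X$ for a unique $X\in\calT$, and $J=XS\ol X^{\,-1}$. Explicitly,
\begin{equation}
a_n=\frac{X_{n+1,n+1}}{X_{n,n}},\qquad
b_n=\frac{X_{n,n+1}}{X_{n,n}}-\frac{\ol{X}_{n-1,n}}{X_{n-1,n-1}},
\label{eq.ab}
\end{equation}
where the last term is omitted for $n=0$.
\end{theorem}

This is a by-product of the proof of Theorem~\ref{thm.main}; see Section~\ref{sec.rec}.

\subsection{The idea of the proof}
For any $X\in\calT$, the matrix $J=XS\ol X^{\,-1}$ has a positive subdiagonal and zeros
below it. So it is a Jacobi matrix exactly when it is symmetric. The identity
$$
X^*XS=\ol X^{\,T}J\,\ol X
$$
shows that this happens exactly when $X^*X$ has the pattern \eqref{eq.G}. What remains
is to see that every moment matrix can be written as $X^*X$ and that the resulting $J$
is bounded. Both facts are read off from the quadratic form of $G$, whose integrand is
$$
\abs{u}^2+\abs{v}^2+2\Re(\psi\ol uv)\geq(\abs{u}-\abs{v})^2,
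$$
with $u$ an even polynomial and $v$ an odd one.

\subsection{Related literature}
We know of three earlier routes to Theorem~\ref{thm.main}.

The original proof \cite{PS1} passes to a self-adjoint Jacobi matrix with $2\times2$
blocks and applies the inverse spectral theorem for such matrices \cite{DPS}. The
non-degeneracy of the relevant matrix measure is proved by treating the sets
$\{\abs{\psi}=1\}$ and $\{\abs{\psi}<1\}$ separately \cite[Lemma~6.1]{PS1}. The scalar
parameters are then extracted from an equivalence class of block matrices by an
induction based on a lattice path expansion.

Eichinger, Luki\'c and Young \cite{ELY} keep the block matrix and the non-degeneracy
lemma. They replace the combinatorics by coefficient stripping for Weyl matrices, and
obtain uniqueness from a local Borg--Marchenko theorem. Their result also covers a
class of unbounded matrices, which we do not consider.

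The closest route to ours is the later paper \cite{PS2} of Pushnitski and \v{S}tampach.
It represents a symmetric anti-linear operator with a cyclic vector on a model space of
$\bbC^2$-valued functions built from $(\nu,\psi)$. It also tridiagonalises such an
operator, using a non-degeneracy lemma and the recurrence for a system of
``anti-orthogonal'' polynomials. Together, these results imply Theorem~\ref{thm.main}.
The quadratic form of $G$ is the form used in \cite[Section~3.2]{PS2}, and, since
Cholesky factorisation is the matrix version of the Gram--Schmidt process, the columns
of $X^{-1}$ list the coefficients of those polynomials.

Some ingredients are older still. The vectors $x_n$ of Section~\ref{sec.uniq} span the
Krylov spaces of the CSYM method of Bunse-Gerstner and St\"over \cite{BS}. Huhtanen and
Per\"am\"aki \cite{HP1,HP2} relate these spaces to complex Jacobi matrices and to
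measures in the plane, through a correspondence that is not injective. A Hankel-like
moment matrix occurs in \cite{HP2}, and the polynomial $\abs{u}^2-\abs{v}^2$ of
Lemma~\ref{lma.pos} is used to count zeros in \cite[Section~4.1]{HP1}. Formulas
\eqref{eq.ab} are those of \cite{GW} with one complex conjugation inserted.

Our contribution is to show that Lemmas~\ref{lma.sym} and~\ref{lma.pos} below are
enough to carry the whole proof. There is no need for block matrices or Weyl functions,
for a model space with its cyclicity and unitary equivalence statements, or for a
distinction between $\abs{\psi}=1$ and $\abs{\psi}<1$.

\section{Direct problem: proof of Theorem~\ref{thm.direct}}\label{sec.direct}

Polynomials in $s^2$ are dense in $C[0,R]$ for every $R>0$. Therefore:
\begin{equation}
\text{a compactly supported complex measure on $[0,\infty)$ is fixed by its even moments.}
\label{eq.W}
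\end{equation}

\subsection{The measure $\nu$}
Let $E$ and $E_*$ be the projection-valued spectral measures of $\abs{J}$ and
$\abs{J^*}=\sqrt{JJ^*}$. Identity \eqref{eq.nu} means that
$\nu(\Delta)=\norm{E(\Delta)\delta_0}^2$, and this is a probability measure on
$[0,\norm{J}]$. The last non-zero coordinate of $(J^*J)^n\delta_0$ has index $2n$, so
these vectors are linearly independent. Thus
$\int\abs{p(s^2)}^2\dd\nu(s)=\norm{p(J^*J)\delta_0}^2>0$ for every polynomial $p\neq0$,
and the support of $\nu$ is infinite.

Since $J^*=\ol J$, the matrix $(JJ^*)^n$ is the complex conjugate of $(J^*J)^n$. Hence
\begin{equation}
\jap{(JJ^*)^n\delta_0,\delta_0}=\int_0^\infty s^{2n}\,\dd\nu(s),\qquad n\geq0,
\label{eq.JJ}
\end{equation}
and by \eqref{eq.W} we also have $\nu(\Delta)=\norm{E_*(\Delta)\delta_0}^2$.

\subsection{The function $\psi$}
We apply the Cauchy--Schwarz argument of \cite[Section~3.2]{PS1} to spectral
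projections. Take the polar decomposition $J=V\abs{J}=\abs{J^*}V$, where $V$ is a partial
isometry. As $V$ intertwines $\abs{J}$ and $\abs{J^*}$, we have
$VE(\Delta)=E_*(\Delta)V$. So the complex measure
$$
\tau(\Delta):=\jap{VE(\Delta)\delta_0,\delta_0}
=\jap{VE(\Delta)\delta_0,E_*(\Delta)\delta_0}
$$
satisfies $\abs{\tau(\Delta)}\leq\nu(\Delta)$ for all Borel sets $\Delta$. By the
Radon--Nikodym theorem, $\dd\tau=\psi\,\dd\nu$ with $\abs{\psi}\leq1$. This gives
\eqref{eq.psi}, whose left-hand side equals $\int sf(s)\,\dd\tau(s)$. The value $\psi(0)$
plays no role in \eqref{eq.psi}, and we reset it to $1$. Finally, \eqref{eq.psi}
determines the measure $s\psi(s)\,\dd\nu(s)$, and hence $\psi(s)$ for $\nu$-a.e.\ $s>0$.
\qed

\section{Triangular matrices and moment matrices}\label{sec.matrices}

\subsection{Cholesky factorisation}\label{sec.chol}
Let $\calF$ be the space of finitely supported sequences on $\bbN_0$. A matrix is
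\emph{column-finite} if all its columns lie in $\calF$, that is, if it is a linear map
of $\calF$ into itself. Examples are $S$, Jacobi matrices and all $X\in\calT$. Each
$X\in\calT$ is a bijection of $\calF$, with $X^{-1}\in\calT$.

The infinite matrices below need not be bounded operators. However, all their products
have the form $P^TMQ$ with $P$ and $Q$ column-finite. Every entry of such a product is a
finite sum, so the usual rules of matrix algebra apply.

For a Hermitian matrix $H$ and $c\in\calF$, put
$H[c]=\sum_{j,k}H_{j,k}\,c_k\ol{c}_j$. We call $H$ \emph{positive definite} if $H[c]>0$
for all non-zero $c\in\calF$. If $X\in\calT$, then $(X^*X)[c]=\norm{Xc}^2$, so $X^*X$ is
positive definite. Conversely, \emph{every positive definite $H$ equals $X^*X$ for exactly
one $X\in\calT$}, its \emph{Cholesky factor}. For finite matrices this is
\cite[Corollary~7.2.9]{HJ}. The infinite case follows: the top left $N\times N$ block of
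$X^*X$ is $X_N^*X_N$, where $X_N$ is the same block of $X$, and by uniqueness the factors
of successive blocks of $H$ extend one another.

\subsection{Two algebraic lemmas}

\begin{lemma}\label{lma.G}
Let $G$ be the moment matrix of an admissible pair $(\nu,\psi)$.
\begin{enumerate}[\rm (i)]
\item
$G$ determines $(\nu,\psi)$.
\item
$G$ is the unique Hermitian matrix with top row $(\omega_0,\omega_1,\dots)$ such that
$GS$ is symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq.W}, the numbers $\omega_{2n}$ determine $\nu$ and the numbers
$\omega_{2n+1}$ determine $s\psi(s)\,\dd\nu(s)$. The value $\psi(0)$ is prescribed.

(ii) The matrix $G$ is Hermitian because the $\omega_{2n}$ are real. For any Hermitian
$H$ we have $(HS)_{j,k}=H_{j,k+1}$ and $(HS)_{k,j}=\ol{H}_{j+1,k}$. So $HS$ is symmetric
if and only if each row of $H$ after the top one is the previous row, shifted to the
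left and conjugated. Given the top row, this is exactly \eqref{eq.G}.
\end{proof}

\begin{lemma}\label{lma.sym}
Let $X\in\calT$ and $J=XS\ol X^{\,-1}$. Then $J$ is symmetric if and only if $X^*XS$ is
symmetric.
\end{lemma}
\begin{proof}
Since $XS=J\ol X$, we have $X^*XS=\ol X^{\,T}J\,\ol X$, and $\ol X$ is invertible.
\end{proof}

\section{Uniqueness: proof of Theorem~\ref{thm.main}(i)}\label{sec.uniq}

Let $J$ satisfy \eqref{eq.class}, and let $G$ be the moment matrix of $\Lambda(J)$.
Let $X$ be the matrix whose columns are
\begin{equation}
x_0=\delta_0,\qquad x_{n+1}=J\ol{x}_n,\quad n\geq0.
\label{eq.x}
\end{equation}
By induction, $x_n$ is $a_0\cdots a_{n-1}\delta_n$ plus a linear combination of
$\delta_0,\dots,\delta_{n-1}$. Thus $X\in\calT$. The recursion \eqref{eq.x} says that
$XS=J\ol X$, that is,
\begin{equation}
J=XS\ol X^{\,-1}.
\label{eq.J}
\end{equation}

Next, $x_1=J\delta_0$ and $x_{n+2}=J\ol Jx_n=JJ^*x_n$, so that
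$$
x_{2n}=(JJ^*)^n\delta_0,\qquad x_{2n+1}=J(J^*J)^n\delta_0.
$$
By \eqref{eq.JJ} and \eqref{eq.psi}, the top row of the Hermitian matrix $X^*X$ consists
of the numbers $\jap{x_k,\delta_0}=\omega_k$. By Lemma~\ref{lma.sym}, $X^*XS$ is
symmetric. Hence Lemma~\ref{lma.G}(ii) gives
\begin{equation}
X^*X=G.
\label{eq.XG}
\end{equation}
So $X$ is the Cholesky factor of $G$. It is therefore determined by $\Lambda(J)$, and by
\eqref{eq.J} so is $J$. \qed

\section{Surjectivity: proof of Theorem~\ref{thm.main}(ii)}\label{sec.surj}

\subsection{The set-up}
Let $(\nu,\psi)$ be an admissible pair with moment matrix $G$, and put
$R=\max(\supp\nu)$. We construct $J$ along the chain
$$
(\nu,\psi)\quad\rightarrow\quad G\quad\rightarrow\quad X\quad\rightarrow\quad J.
$$

\subsection{Step (i): the quadratic form of $G$}

\begin{lemma}\label{lma.pos}
For every non-zero $c\in\calF$, we have $G[c]>0$ and $G[S\ol c]\leq R^2G[c]$.
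\end{lemma}
\begin{proof}
For real $s$, put $u(s)=\sum_{k\text{ even}}c_ks^k$ and $v(s)=\sum_{k\text{ odd}}c_ks^k$.
Grouping the terms of $G[c]$ by the parities of $j$ and $k$, we get
$G[c]=\int F_c\,\dd\nu$, where
$$
F_c=\abs{u}^2+\abs{v}^2+2\Re(\psi\ol uv)\geq(\abs{u}-\abs{v})^2
\qquad\text{$\nu$-a.e.}
$$
If $c_n$ is the last non-zero coordinate of $c$, then $\abs{u}^2-\abs{v}^2$ is a
polynomial with leading term $(-1)^n\abs{c_n}^2s^{2n}$. So $\abs{u}\neq\abs{v}$ outside a
finite set. As the support of $\nu$ is infinite, $G[c]>0$.

Replacing $c$ by $S\ol c$ replaces $(u,v)$ by $(s\ol v,s\ol u)$. Hence
$F_{S\ol c}=s^2F_c\leq R^2F_c$ $\nu$-a.e., which gives the second claim.
\end{proof}

\subsection{Step (ii): the Jacobi matrix $J$}
By Lemma~\ref{lma.pos}, $G$ has a Cholesky factor $X\in\calT$. Define
$J:=XS\ol X^{\,-1}$. As $X$ and $\ol X^{\,-1}$ are upper triangular,
\begin{equation}
J_{n+1,n}=X_{n+1,n+1}/X_{n,n}>0
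\qquad\text{and}\qquad
J_{j,n}=0\quad\text{for }j>n+1.
\label{eq.hess}
\end{equation}
The matrix $X^*XS=GS$ is symmetric by Lemma~\ref{lma.G}(ii), so $J$ is symmetric by
Lemma~\ref{lma.sym}. Together with \eqref{eq.hess}, this shows that $J$ is tridiagonal,
with positive off-diagonal entries.

Any $y\in\calF$ can be written as $y=\ol X\,\ol c$ with $c\in\calF$. By
Lemma~\ref{lma.pos},
$$
\norm{Jy}^2=\norm{XS\ol c}^2=G[S\ol c]\leq R^2G[c]=R^2\norm{Xc}^2=R^2\norm{y}^2.
$$
Thus $J$ is bounded, and it satisfies \eqref{eq.class}.

\subsection{Step (iii): the spectral data of $J$}
We have $X_{0,0}=\sqrt{\omega_0}=1$ and $XS=J\ol X$, so the columns of $X$ are the vectors
\eqref{eq.x} associated with $J$. By \eqref{eq.XG}, the moment matrix of $\Lambda(J)$ is
$X^*X$. By construction, this is also the moment matrix of $(\nu,\psi)$.
Lemma~\ref{lma.G}(i) now gives $\Lambda(J)=(\nu,\psi)$, and Theorem~\ref{thm.main} is
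proved. \qed

\subsection{Prescribed arguments of $a_j$}\label{sec.arg}
Let us justify Remark~\ref{rmk.arg}. Given real numbers $\theta_j$, define the unitary
matrix $D=\diag(d_0,d_1,\dots)$ by $d_0=1$ and $d_jd_{j+1}=e^{\ii\theta_j}$. Then
$J\mapsto DJD$ maps the class \eqref{eq.class} bijectively onto the class of bounded
Jacobi matrices with $a_j\neq0$ and $\arg a_j=\theta_j$. Since
$\abs{DJD}=D^*\abs{J}D$ and $D\delta_0=D^*\delta_0=\delta_0$, this map preserves the
left-hand sides of \eqref{eq.nu} and \eqref{eq.psi}. So Theorems~\ref{thm.direct}
and~\ref{thm.main} hold for the second class as well.

\section{Proof of Theorem~\ref{thm.rec}}\label{sec.rec}

The first assertion consists of \eqref{eq.J}, \eqref{eq.XG} and the uniqueness of the
Cholesky factor. The entries $(n+1,n)$ and $(n,n)$ of the identity $J\ol X=XS$ read
$$
a_nX_{n,n}=X_{n+1,n+1},\qquad
b_nX_{n,n}+a_{n-1}\ol X_{n-1,n}=X_{n,n+1},
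$$
where the term with $a_{n-1}$ is absent for $n=0$. Solving for $a_n$ and $b_n$ gives
\eqref{eq.ab}. \qed

\section{Example: rotation of the phase function}

Let $\Lambda(J)=(\nu,\psi)$ and $\alpha\in\bbR$. Keep $\nu$ fixed and multiply $\psi(s)$
by $e^{\ii\alpha}$ for $s>0$. Then $G$ turns into $\Phi^*G\Phi$, where
$\Phi=\diag(1,e^{\ii\alpha},1,e^{\ii\alpha},\dots)$, and so the Cholesky factor $X$ turns
into $\Phi^*X\Phi$. By \eqref{eq.ab}, the new Jacobi matrix has the same off-diagonal
entries as $J$, and its diagonal is
$$
e^{\ii\alpha}b_0,\quad e^{-\ii\alpha}b_1,\quad e^{\ii\alpha}b_2,\quad
e^{-\ii\alpha}b_3,\quad\dots
$$
In particular, changing the sign of $\psi$ on $(0,\infty)$ amounts to changing the signs
of all $b_n$. This recovers \cite[Theorem~2.6(iii)]{PS1}: the diagonal of $J$ vanishes
exactly when $\psi$ vanishes $\nu$-a.e.\ on $(0,\infty)$.

\end{document}
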